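\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\tu}{\tilde u}
\newcommand{\hu}{\hat u}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Unweighted stability of Oleinik shock and rarefaction]
{An unweighted energy proof of the stability of a degenerate Oleinik shock
attached to a rarefaction wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}:
For the viscous conservation law with cubic flux, Huang, Wang and Zhang proved
that a degenerate Oleinik shock of any strength, attached to a weak rarefaction
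wave, is time-asymptotically stable up to a shift. We give a short,
self-contained proof of their whole theorem. Their argument and its later
simplification use a weighted energy and a smoothed rarefaction wave. We show
that neither is needed. The dissipation of the plain $L^2$ energy is coercive,
by two applications of the Cauchy--Schwarz inequality. With the exact
rarefaction fan, the interaction of the two waves reduces to one elementary
integral. The initial perturbation has to be small only in $L^2$.

\section{Introduction}

This paper studies, as $t\to+\infty$, the solution of the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
u_t+(u^3)_x=\mu u_{xx},&\quad t>0,\ x\in\RR,\\[1mm]
u(0,x)=u_0(x)\to u_\pm,&\quad x\to\pm\infty,
\end{array}\right.
\end{equation}
with viscosity $\mu>0$. Known as the modified Burgers equation \cite{LC}, this
is the basic example of a viscous conservation law whose flux has an inflection
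point. The waves that emerge at large times are those of the Riemann problem
\begin{equation}\label{riemann}
u_t+(u^3)_x=0,\qquad u(0,x)=u_\pm\quad\text{for }\pm x>0.
\end{equation}

A strictly convex flux produces one shock or one rarefaction, and the stability
of each goes back to Il'in--Oleinik \cite{IO}. Single viscous shocks for
non-convex fluxes were treated by Jones--Gardner--Kapitula \cite{JGK},
Matsumura--Nishihara \cite{MN}, Mei \cite{Mei} and Freist\"uhler--Serre
\cite{FS}, among others. When $u_-<-u_-/2<u_+$, however, \eqref{riemann} is
solved by a shock together with a rarefaction fan, and the left edge of the fan
travels with the shock. Convergence to such systems of waves was studied by
Henkin--Shananin \cite{HS} and by Gasnikov \cite{G}, who obtained uniform
convergence with time-dependent phase shifts. Stability in the energy framework
was raised as a problem in Matsumura's survey \cite{M}.

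Huang--Wang--Zhang \cite{HWZ} solved that problem with the $a$-contraction
method of Kang--Vasseur \cite{KV,KV2} and Kang--Vasseur--Wang \cite{KVW}. Their
proof has two long parts. The coercivity estimate uses a weight made of three
pieces, a splitting of the shock profile, and a lower bound for a polynomial of
degree eight. The error estimate uses refined bounds for a smoothed rarefaction
and six interaction estimates in different regions. The result was extended to
Cattaneo's law by Hu--Song \cite{HuS} and to the modified KdV--Burgers equation
by Eun--Han--Kim \cite{EHK}.

The work closest to ours is that of Kang--Kwon--Shim \cite{KKS}. Using an
affine weight and a degenerate Hardy--Poincar\'e inequality, they obtain a
uniform $L^2$ bound for large perturbations and nearly cubic fluxes. They
observe that their inequality shortens the coercivity part of \cite{HWZ}, the
rest of that argument being kept. (They also refer to a small-perturbation
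result for more general fluxes, which we have not seen.)

We prove the theorem of \cite{HWZ} with three simplifications.
\begin{enumerate}
\item \emph{There is no weight.} In the variable $z=1-U$, where $U$ is the
normalized profile, the viscous term is the Dirichlet form of a Jacobi operator.
Its spectral gap is $3$, which is exactly the coefficient of the unfavorable
term in the unweighted energy identity.
\item \emph{The rarefaction is not smoothed.} The exact fan is constant to the
left of its edge, so the wave interaction is bounded by a single integral. Its
corners do no harm in the derivative estimate, because there we subtract only
the shock.
\item \emph{The $L^2$ estimate closes by itself.} The continuity argument
involves only the $L^2$ norm, and no derivative has to be small.
\end{enumerate}
The frame of the argument is borrowed. The shift ODE and the use of the profile
as independent variable come from \cite{KV}. Giving both waves the same shift,
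and measuring their interaction in $L^{4/3}_tL^1_x$, follows \cite{HWZ}. A
Poincar\'e inequality on the whole degenerate profile appears in \cite{KKS},
and a rarefaction started at a large time appears in \cite{EHK}. Comparison with
a merely Lipschitz wave is customary in the relative entropy method \cite{D}.
No result of these papers is used below.

Section 2 describes the two waves, explains why no weight is needed, and states
the theorem. Section 3 sets up the perturbation and deduces the theorem from two
a priori estimates, which are proved in Section 4.

\section{Preliminaries and main result}

We write $\|\cdot\|$ for the norm of $L^2(\RR)$ and $\|\cdot\|_p$ for that of
$L^p(\RR)$. Integrals without limits are over $\RR$ in the space variable.
Recall that
\begin{equation}\label{sob}
\|\phi\|_\infty^2\le\|\phi\|\,\|\phi_\xi\|,\qquad \phi\in H^1(\RR).
\end{equation}

\head{Oleinik shock wave.}
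Fix $u_-<0$ and put $u_m:=-u_-/2$ and $\sigma:=3u_m^2$. The shock from $u_-$ to
$u_m$ has speed $\sigma$. It is called degenerate because $\sigma$ is also the
characteristic speed at $u_m$. Its viscous profile $u^S(x-\sigma t)$ solves
\[
\mu (u^S)'=(u^S-u_-)(u^S-u_m)^2,\qquad u^S(-\infty)=u_-,\quad u^S(+\infty)=u_m.
\]
Thus $u^S(x)=u_mU(u_m^2x/\mu+\xi_0)$, where $\xi_0\in\RR$ is an arbitrary
constant, fixed from now on, and
\begin{equation}\label{U}
U'=g(U),\quad U(0)=\tfrac12,\qquad g(s):=s^3-3s+2=(s+2)(1-s)^2.
\end{equation}

\begin{lemma}\label{L:shock}
The profile $U$ increases from $-2$ to $1$, with $0<U'\le4$ and
$\int U'=\int U^2U'=3$. Moreover,
\begin{equation}\label{tail}
1-U(\xi)\le\frac1{2(1+\xi)},\qquad U'(\xi)\le\frac1{(1+\xi)^2}
\qquad\text{for }\xi\ge0.
\end{equation}
\end{lemma}

\begin{proof}
We have $0<g\le4$ on $(-2,1)$, and the two integrals are computed by
substituting $s=U$. For $\xi\ge0$ we have $\big(\frac1{1-U}\big)'=U+2\ge2$ and
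$U'\le3(1-U)^2$, which gives \eqref{tail}.
\end{proof}

\head{The unweighted method for a single degenerate Oleinik shock.}
The $L^2$ energy of a perturbation $\phi$ of $U$ is dissipated, to leading
order, by the form $\|\phi_\xi\|^2+3\int U\phi^2U'$. Its second term is
unfavorable where $U<0$. We control it by the following inequality. It is the
classical spectral gap of a Jacobi operator, written in the variable $\xi$, and
we include the standard proof (compare \cite{CP}).

\begin{lemma}\label{L:poin}
For every $\phi\in H^1(\RR)$,
\begin{equation}\label{poin}
3\int(1-U)\phi^2U'\le\|\phi_\xi\|^2+\frac23\Big(\int(1-U)\phi\,U'\Big)^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $z=1-U(\xi)\in(0,3)$ and $\psi(z)=\phi(\xi)$. Then $|dz|=U'd\xi$ and
$U'=z^2(3-z)$, so $\|\phi_\xi\|^2=\int_0^3z^2(3-z)\psi'(z)^2dz$. By
Cauchy--Schwarz, $(\psi(b)-\psi(a))^2\le(b-a)\int_a^b(\psi')^2dz$ for $a<b$.
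Since $\int_0^3z\,dz=\frac92$, it follows that
\begin{align*}
\frac92\int_0^3z\psi^2dz-\Big(\int_0^3z\psi\,dz\Big)^2
&=\iint_{0<a<b<3}ab\,\big(\psi(b)-\psi(a)\big)^2\,da\,db\\
&\le\int_0^3\psi'(z)^2\Big(\int_0^z\!\!\int_z^3ab\,(b-a)\,db\,da\Big)dz.
\end{align*}
The inner double integral equals
\[
\frac{z^2}2\cdot\frac{27-z^3}3-\frac{z^3}3\cdot\frac{9-z^2}2=\frac32z^2(3-z).
\]
Multiplying by $\frac23$ gives \eqref{poin}.
\end{proof}

A shift accounts for the one direction $\int\phi\,U'$. If this integral
vanishes, then \eqref{poin}, Cauchy--Schwarz and $\int U^2U'=3$ give
\begin{equation}\label{idea}
\|\phi_\xi\|^2+3\int U\phi^2U'
\ge3\int\phi^2U'-\frac23\Big(\int U\phi\,U'\Big)^2\ge\int\phi^2U'.
\end{equation}
This is why no weight is needed. Lemma \ref{L:coer} is the same computation
with the rarefaction included.

\head{Rarefaction wave and composite wave.}
Let $u_+>u_m$ and $\delta_R:=u_+-u_m$. The rarefaction from $u_m$ to $u_+$ is
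$u^r(x/t)$, where
\[
u^r(y)=\begin{cases}
u_m,&y\le3u_m^2,\\
\sqrt{y/3},&3u_m^2\le y\le3u_+^2,\\
u_+,&y\ge3u_+^2.
\end{cases}
\]
Given a shift $\mathbf X(t)$ of the shock, the composite wave is
\[
\bar u(t,x):=u^S\big(x-\sigma t+\mathbf X(t)\big)+u^r(x/t)-u_m.
\]

\head{Main result.}

\begin{theorem}\label{T}
Let $\mu>0$, $u_-<0$ and the profile $u^S$ be given. There are
$\delta^*,\epsilon^*>0$ with the following property. Suppose that
$0<\delta_R\le\delta^*$, that $u_{0x}\in L^2(\RR)$, and that
\begin{equation}\label{data}
\|u_0-u^S\|_{L^2(-\infty,0)}+\|u_0-u^S-\delta_R\|_{L^2(0,+\infty)}<\epsilon^*.
\end{equation}
Then \eqref{eq} has a unique global bounded solution $u$, and there is a shift
$\mathbf X\in C^1([0,+\infty))$ with $\mathbf X(0)=0$ such that
\begin{gather}
u-\bar u\in C\big((0,+\infty);H^1(\RR)\big),\label{c1}\\
u_{xx}-u^S_{xx}\big(x-\sigma t+\mathbf X(t)\big)
\in L^2\big(0,+\infty;L^2(\RR)\big),\label{c2}\\
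\lim_{t\to+\infty}\sup_{x\in\RR}|u(t,x)-\bar u(t,x)|=0,\label{c3}\\
\lim_{t\to+\infty}\dot{\mathbf X}(t)=0.\label{c4}
\end{gather}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{HWZ}, where $\|u_{0x}-u^S_x\|$ must also be
small. The shock strength is arbitrary, and one may take
$\epsilon^*=\sqrt\mu/1440$. The mirror case $u_+<-u_-/2<u_-$ follows from the
symmetry $u\mapsto-u$.
\end{remark}

\begin{remark}
The estimates need only $\delta_R\le u_m$. Further smallness serves only to
derive \eqref{small} from \eqref{data}. Hence \eqref{c1}--\eqref{c4} hold for
all $\delta_R\le u_m$ when $u_0$ is close, in the sense of \eqref{small}, to
the shock followed by a wide fan. A statement of this kind for
$\delta_R\le\frac56u_m$, with dispersion, is proved in \cite{EHK}. We do not
recover the large-perturbation bound of \cite{KKS}.
\end{remark}

\section{Reformulation of the problem}

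Take $u/u_m$ as the unknown, $u_m^4t/\mu$ as time, and
$\xi=u_m^2(x-\sigma t)/\mu+\xi_0$ as the space variable. Keeping the letters
$u$, $u_0$ and $t$, we turn \eqref{eq} into
\begin{equation}\label{neq}
u_t+g(u)_\xi=u_{\xi\xi},\qquad u(0,\cdot)=u_0.
\end{equation}
Put $\delta:=\delta_R/u_m$. We assume throughout that $\delta\le1$, so that
$\lambda:=g'(1+\delta)\le9$. With $X:=u_m^2\mathbf X/\mu$, the composite wave
becomes
\begin{equation}\label{ubar}
\bar u=U(\xi+X(t))+\rho\Big(\frac{\xi-\xi_0}t\Big),\qquad
\rho(y):=\begin{cases}
0,&y\le0,\\ \sqrt{1+y/3}-1,&0\le y\le\lambda,\\ \delta,&y\ge\lambda.
\end{cases}
\end{equation}
Hypothesis \eqref{data} gives
\begin{equation}\label{ndata}
\|u_0-U-\delta\mathbf 1_{\{\xi>\xi_0\}}\|<\epsilon^*/\sqrt\mu .
\end{equation}
It suffices to prove \eqref{c1}--\eqref{c4} in these variables.

\subsection{Construction of the reference wave}
We use the exact fan, started at a time $T\ge1$ to be chosen later:
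\begin{equation}\label{ansatz}
\tau:=t+T,\qquad r(t,\xi):=\rho(\xi/\tau),\qquad \tu:=U+r.
\end{equation}

\begin{lemma}\label{L:fan}
The following hold.
\begin{enumerate}
\item $r_t+g(1+r)_\xi=0$ almost everywhere.
\item $0\le r_\xi\le\frac1{6\tau}\mathbf 1_{\{0<\xi<\lambda\tau\}}$, and
$r_\xi(t,\cdot)$ has total variation $\frac1{3\tau}$.
\item $|\tu|\le2$, $0<\tu_\xi\le5$, $\int\tu_\xi\le4$, and $\tu\ge\frac12+r$
for $\xi\ge0$.
\item The map $(a,b)\mapsto\rho\big(\frac{\cdot+b}a\big)-\rho$ is continuous
from $(0,\infty)\times\RR$ to $H^1(\RR)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<\xi<\lambda\tau$ we have $g'(1+r)=\xi/\tau$ and
$r_\xi=\frac1{6\tau(1+r)}$, and $r$ is constant on either side. This gives (1).
It also shows that $r_\xi$ jumps from $0$ to $\frac1{6\tau}$ at $\xi=0$ and is
non-increasing afterwards, which gives (2). Part (3) follows from (2), Lemma
\ref{L:shock} and $\delta\le1$. Part (4) holds because $\rho'$ is bounded with
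compact support, and translations and dilations act continuously on $L^2$.
\end{proof}

\subsection{Construction of the solution and the shift function}
Global existence for \eqref{neq} is classical and needs no smallness.

\begin{proposition}[Global existence]\label{P:exist}
If $u_0\in L^\infty$ and $u_{0\xi}\in L^2$, then \eqref{neq} has a unique
global bounded solution. It satisfies $\|u(t)\|_\infty\le\|u_0\|_\infty$ and
\[
u-u_0\in C([0,\infty);H^1),\qquad
u_t,\ u_{\xi\xi}\in L^2_{\rm loc}([0,\infty);L^2).
\]
\end{proposition}

\begin{proof}
Change $g$ outside $[-\|u_0\|_\infty,\|u_0\|_\infty]$ so that $g'$ and $g''$
are bounded. The map $u\mapsto g'(u)u_\xi$ from $u_0+H^1$ to $L^2$ is then
Lipschitz on bounded sets and grows at most linearly. The heat semigroup maps
$L^2$ to $H^1$ with norm at most $1+t^{-1/2}$. Picard iteration in Duhamel's
formula therefore gives a global solution in $u_0+C([0,\infty);H^1)$. The energy
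estimate for the heat equation gives the claim on $u_t$ and $u_{\xi\xi}$. The
maximum principle gives the $L^\infty$ bound, so the change of $g$ has no
effect. Uniqueness of bounded solutions follows from Duhamel's formula and
$\|\partial_\xi e^{t\partial_\xi^2}\|_{L^\infty\to L^\infty}\le t^{-1/2}$.
\end{proof}

Assume that $\phi_0:=u_0-\tu(0,\cdot)\in H^1$, so that Proposition
\ref{P:exist} applies. Define the shift by
\begin{equation}\label{shift}
\dot X(t)=14\int\big(u(t,\xi-X(t))-\tu(t,\xi)\big)\,\tu_\xi(t,\xi)\,d\xi,
\qquad X(0)=0.
\end{equation}
The right side is continuous in $(t,X)$. It is Lipschitz in $X\in\RR$ with the
locally bounded constant $14\|u_\xi(t)\|\|\tu_\xi(t)\|$. Hence \eqref{shift}
has a unique solution $X\in C^1([0,\infty))$. Set
\[
\hu(t,\xi):=u(t,\xi-X(t)),\qquad \phi:=\hu-\tu,\qquad
v:=\hu_\xi-U'=\phi_\xi+r_\xi,
\]
and
\[
\mathbf D:=\|\phi_\xi\|^2+\int\phi^2\tu_\xi .
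\]
Then
\begin{equation}\label{hu}
\hu_t+\dot X\hu_\xi+g(\hu)_\xi=\hu_{\xi\xi},
\end{equation}
and $\int\tu_\xi\le4$ gives
\begin{equation}\label{Xdot}
|\dot X|\le56\|\phi\|_\infty,\qquad|\dot X|\le28\,\mathbf D^{1/2}.
\end{equation}
By Proposition \ref{P:exist} and Lemma \ref{L:fan}, $\phi\in C([0,\infty);H^1)$
and $v\in C([0,\infty);L^2)$, while $\phi_t$, $\hu_t$ and
$v_\xi=\hu_{\xi\xi}-U''$ lie in $L^2_{\rm loc}([0,\infty);L^2)$. Consequently
$\|\phi\|^2$ and $\|v\|^2$ are locally absolutely continuous in $t$, with
derivatives $2\int\phi\phi_t$ and $-2\int\hu_tv_\xi$.

\begin{proposition}[A priori estimates]\label{P:apriori}
Let $0<\delta\le1$, $T\ge1$, $\phi_0\in H^1$ and $\epsilon_0:=\frac1{360}$.
\begin{enumerate}
\item There is an absolute constant $C_0$ such that, if
$\|\phi(t)\|\le\epsilon_0$ on $[0,t_1]$, then
\begin{equation}\label{L2}
\|\phi(t_1)\|^2+2\epsilon_0\int_0^{t_1}\mathbf D\,dt\le\|\phi_0\|^2+C_0T^{-1/6}.
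\end{equation}
\item There is a constant $C_1$, depending only on $\|u_0\|_\infty$, such that
for almost every $t>0$,
\begin{equation}\label{H1}
\Big|\frac d{dt}\|v\|^2+2\|v_\xi\|^2\Big|\le\|v_\xi\|^2+C_1(\mathbf D+\tau^{-2}).
\end{equation}
\end{enumerate}
\end{proposition}

We prove this in Section 4. The next two subsections deduce Theorem \ref{T}
from it.

\subsection{The continuity argument}
Fix $T\ge1$ with $C_0T^{-1/6}\le\epsilon_0^2/4$, and let
\[
\epsilon^*:=\frac{\epsilon_0\sqrt\mu}4,\qquad
\delta^*:=\frac{\epsilon_0u_m}{4\sqrt{|\xi_0|+9T}} .
\]
Under the hypotheses of Theorem \ref{T} we then have $\delta\le1$. The function
$r(0,\cdot)-\delta\mathbf 1_{\{\xi>\xi_0\}}$ is bounded by $\delta$ and vanishes
outside an interval of length $|\xi_0|+9T$, so its $L^2$ norm is at most
$\epsilon_0/4$. With \eqref{ndata} and $u_{0\xi}\in L^2$, this gives
\begin{equation}\label{small}
\phi_0\in H^1,\qquad\|\phi_0\|\le\epsilon_0/2 .
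\end{equation}
If $\|\phi\|$ reached $\epsilon_0$ at a first time $t_1$, then \eqref{L2} would
give $\epsilon_0^2\le\epsilon_0^2/2$. Therefore
\begin{equation}\label{global}
\sup_{t\ge0}\|\phi(t)\|\le\epsilon_0,\qquad\int_0^\infty\mathbf D\,dt<\infty .
\end{equation}

\subsection{Time-asymptotic behavior}
By \eqref{H1}, $\frac d{dt}\|v\|^2+\|v_\xi\|^2\le C_1(\mathbf D+\tau^{-2})$.
The right side is integrable, so $\int_0^\infty\|v_\xi\|^2dt<\infty$. This is
\eqref{c2}, because $\|v_\xi\|=\|u_{\xi\xi}-U''(\cdot+X)\|$.

Now \eqref{H1} shows that $\frac d{dt}\|v\|^2\in L^1(0,\infty)$, so $\|v(t)\|$
has a limit. Since $\|v-\phi_\xi\|^2=\|r_\xi\|^2\le\frac1{6\tau}$, the norm
$\|\phi_\xi(t)\|$ has the same limit, which is zero by \eqref{global}. From
\eqref{sob}, \eqref{global} and \eqref{Xdot} we get
\begin{equation}\label{decay}
\|\phi(t)\|_\infty\to0,\qquad\dot X(t)\to0,\qquad X(t)/t\to0 .
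\end{equation}
In particular \eqref{c4} holds.

Finally, by \eqref{ubar} and \eqref{ansatz},
\[
(u-\bar u)(t,\xi)=\phi(t,\xi+X)+e(t,\xi),\qquad
e:=\rho\Big(\frac{\xi+X}\tau\Big)-\rho\Big(\frac{\xi-\xi_0}t\Big).
\]
Thus \eqref{c1} follows from Lemma \ref{L:fan}(4). The function $\rho$ is
$\frac16$-Lipschitz. Also $\rho(\xi/\tau)=\rho(\xi/t)$ unless $0<\xi<9\tau$, in
which case $|\xi/t-\xi/\tau|\le9T/t$. Hence
\[
\|e(t)\|_\infty\le\frac{|X(t)|+9T+|\xi_0|}{6t},
\]
and \eqref{decay} gives \eqref{c3}. This proves Theorem \ref{T}.\qed

\section{A priori estimates}

It remains to prove Proposition \ref{P:apriori}. We begin with the energy
identity, and then estimate its quadratic part and its error term.

\begin{lemma}\label{L:energy}
Let $I:=g(\tu)-g(U)-g(1+r)$. For almost every $t>0$,
\begin{equation}\label{energy}
\frac12\frac d{dt}\|\phi\|^2+\mathbf Q=-\int\phi^3\tu_\xi-\mathbf F,
\end{equation}
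where
\[
\mathbf Q:=\|\phi_\xi\|^2+3\int\tu\,\phi^2\tu_\xi+14\Big(\int\phi\,\tu_\xi\Big)^2,
\qquad
\mathbf F:=\int I_\xi\,\phi+\int r_\xi\,\phi_\xi .
\]
\end{lemma}

\begin{proof}
By \eqref{hu}, Lemma \ref{L:fan}(1) and $U''=g(U)_\xi$,
\[
\phi_t+\dot X(\phi_\xi+\tu_\xi)+\big(g(\tu+\phi)-g(\tu)\big)_\xi+I_\xi=v_\xi .
\]
Each term lies in $L^2(\RR)$ for almost every $t$. Multiply by $\phi$ and
integrate. By \eqref{shift}, the shift term gives $14(\int\phi\,\tu_\xi)^2$.
The right side gives $-\int v\phi_\xi=-\|\phi_\xi\|^2-\int r_\xi\phi_\xi$. The
flux term gives
\[
-\int\phi_\xi\big(3(\tu^2-1)\phi+3\tu\phi^2+\phi^3\big)
=\int(3\tu\phi^2+\phi^3)\,\tu_\xi .\qedhere
\]
\end{proof}

\head{Estimation of $\mathbf Q$.}

\begin{lemma}\label{L:coer}
We have $\mathbf Q\ge3\epsilon_0\mathbf D$.
\end{lemma}

\begin{proof}
Put
\[
m:=\int\phi\,\tu_\xi,\qquad A:=\int\phi\,(UU'+r_\xi),\qquad
G:=\int\phi^2(U'+\tu\,r_\xi).
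\]
Since $\tu\ge\frac12+r$ on the support of $r_\xi$, we have
$G\ge\frac12\int\phi^2\tu_\xi$. Dropping the nonnegative term $rU'$ gives
\[
\tu\,\tu_\xi\ge UU'+\tu\,r_\xi=(U'+\tu\,r_\xi)-(1-U)U' .
\]
Moreover $\int(1-U)\phi\,U'=m-A$. Lemma \ref{L:poin} and the inequality
$(m-A)^2\le21m^2+\frac{21}{20}A^2$ therefore give
\[
\mathbf Q\ge3G-\tfrac23(m-A)^2+14m^2\ge3G-\tfrac7{10}A^2 .
\]
By Cauchy--Schwarz and $\ln3<1.1$,
\[
A^2\le G\Big(\int U^2U'+\int\frac{r_\xi}{\frac12+r}\Big)
=G\,\big(3+\ln(1+2\delta)\big)\le4.1\,G .
\]
Hence $\mathbf Q\ge0.13\,G\ge\frac1{16}\int\phi^2\tu_\xi$. Since $\tu\ge-2$, the
definition of $\mathbf Q$ also gives
$\|\phi_\xi\|^2\le\mathbf Q+6\int\phi^2\tu_\xi$. Thus
$\mathbf D\le(1+7\cdot16)\,\mathbf Q\le120\,\mathbf Q$.
\end{proof}

\head{Estimation of $\mathbf F$.}

\begin{lemma}[Wave interaction estimate]\label{L:inter}
There is an absolute constant $C$ such that
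$|\mathbf F|\le C\tau^{-7/8}\|\phi\|_\infty$.
\end{lemma}

\begin{proof}
Since $|g''|\le12$ on $[-2,2]$,
\[
|I_\xi|=\big|\big(g'(\tu)-g'(U)\big)U'+\big(g'(\tu)-g'(1+r)\big)r_\xi\big|
\le12\big(rU'+(1-U)r_\xi\big).
\]
The last two terms have the same integral, because $r(1-U)$ vanishes at
$\pm\infty$. By \eqref{tail} and Lemma \ref{L:fan}(2),
\[
\|I_\xi\|_1\le24\int(1-U)r_\xi\le\frac2\tau\int_0^{9\tau}\frac{d\xi}{1+\xi}
=\frac{2\ln(1+9\tau)}\tau .
\]
As $r_\xi$ has total variation $\frac1{3\tau}$, integration by parts gives
$|\int r_\xi\phi_\xi|\le\frac1{3\tau}\|\phi\|_\infty$. The lemma follows, since
$\tau\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:apriori}(1)]
By \eqref{sob}, Cauchy--Schwarz and $\int\tu_\xi\le4$,
\[
\Big|\int\phi^3\tu_\xi\Big|\le\|\phi\|_\infty^2\int|\phi|\,\tu_\xi
\le2\|\phi\|\,\|\phi_\xi\|\Big(\int\phi^2\tu_\xi\Big)^{1/2}
\le\|\phi\|\,\mathbf D\le\epsilon_0\mathbf D .
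\]
By Lemma \ref{L:inter}, \eqref{sob}, $\|\phi\|\le1$ and Young's inequality,
\[
|\mathbf F|\le C\tau^{-7/8}\mathbf D^{1/4}\le\epsilon_0\mathbf D+C\tau^{-7/6},
\]
with absolute constants. Inserting these bounds and Lemma \ref{L:coer} in
\eqref{energy}, we find
\[
\frac12\frac d{dt}\|\phi\|^2+\epsilon_0\mathbf D\le C(t+T)^{-7/6}.
\]
Integration over $[0,t_1]$ gives \eqref{L2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:apriori}(2)]
Here $C$ depends only on $\|u_0\|_\infty$, which bounds $|\hu|$. Since
$\hu_\xi=v+U'$ and $U''=g'(U)U'$, equation \eqref{hu} reads
\[
\hu_t+\big(\dot X+g'(\hu)\big)v+h=v_\xi,\qquad
h:=\big(\dot X+g'(\hu)-g'(U)\big)U' .
\]
Multiply by $-v_\xi$ and integrate. As $g'(\hu)_\xi=6\hu(\phi_\xi+\tu_\xi)$, we
obtain
\begin{equation}\label{venergy}
\frac12\frac d{dt}\|v\|^2+\|v_\xi\|^2
=\int hv_\xi-3\int\hu\,\tu_\xi v^2-3\int\hu\,\phi_\xi v^2 .
\end{equation}
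We bound the three terms in order.

First, $|h|\le C(|\dot X|+|\phi|+r)U'$. Since $r\le\max(\xi,0)/(6\tau)$,
\eqref{tail} gives $\|rU'\|\le C\tau^{-1}$. Together with \eqref{Xdot} and
$U'\le4$, this yields
\[
\|h\|^2\le C(\mathbf D+\tau^{-2}).
\]
Second, $v^2\le2\phi_\xi^2+2r_\xi^2$, so Lemma \ref{L:fan}(2),(3) gives
\[
\int\tu_\xi v^2\le C(\mathbf D+\tau^{-2}).
\]
Third, $v=(\hu-U)_\xi$ belongs to $H^1$ for almost every $t$, and $\hu-U$ is
bounded. Hence
\[
\|v\|_4^4=-3\int(\hu-U)v^2v_\xi\le C\|v\|_4^2\|v_\xi\| .
\]
Thus $\|v\|_4^2\le C\|v_\xi\|$, and
\[
\int|\phi_\xi|v^2\le\|\phi_\xi\|\,\|v\|_4^2\le C\,\mathbf D^{1/2}\|v_\xi\| .
\]
By Young's inequality, the right side of \eqref{venergy} is at most
$\frac12\|v_\xi\|^2+C(\mathbf D+\tau^{-2})$ in absolute value. This is
\eqref{H1}.
\end{proof}

\end{document}
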